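\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb}

\title{Transfer of strong homotopy properads by conjugation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Fc}{\bar{\mathcal{F}}^c}
\newcommand{\ra}{\rightarrow}
\newcommand{\la}{\leftarrow}
\newcommand{\decor}[2]{#1\langle#2\rangle}
\DeclareMathOperator{\Id}{Id}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}

\begin{document}

\begin{abstract}
We give a short proof of Gran{\aa}ker's theorem that strong homotopy properads transfer along a one-sided homotopy inverse, in any characteristic. The induced structure, the induced morphism and their explicit formulae all come from conjugating the codifferential by one automorphism.
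\end{abstract}

\maketitle

\section{Introduction}

Properads, due to Vallette \cite{Val}, describe operations with several inputs and outputs which can be composed along connected directed graphs. Associative algebras and operads are the cases where the graphs are chains and rooted trees. Asking for associativity only up to coherent homotopies leads to the strong homotopy (sh) properads of Gran{\aa}ker \cite{Gra}, which generalize $A_\infty$-algebras; see also \cite{MV}. Such a structure on a $\Sigma$-bimodule $\cP$ is encoded by a codifferential $\partial_\cP$ on the cofree coproperad on $\cP[1]$.

Unlike strict structures, these can be transferred to other complexes. For algebras this goes back to Kadeishvili \cite{Kad}, with explicit formulae in \cite{Mer}, \cite{KS}, \cite{Mar}. Let $\cP$ be an sh properad, and let $f:\cE\ra\cP$ and $g:\cP\ra\cE$ be morphisms of dg $\Sigma$-bimodules with $fg-\Id=dh+hd$. The theorem of \cite{Gra} says that certain sums over trees make $\cE$ an sh properad and extend $f$ to a morphism of sh properads. Nothing is assumed about $gf$, and there are no side conditions on $h$. For strict $\cP$ the proof given there pairs off trees by a case analysis, checks that paired terms cancel, and then runs an induction over trees. A further computation treats the morphism, and the general case is sketched.

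Our purpose is to prove all of this at once, without these steps. Let $\pi$ be the projection onto $\cP[1]$, write $\pi\partial_\cP=d\pi+\mu$, and let $K$ be the automorphism of the cofree coproperad with $\pi K=\pi-h\mu$. The sum over trees turns out to be $\mu K^{-1}$. The identity which is proved by induction in \cite{Gra} is then just the defining relation $d\mu+\mu\partial_\cP=0$ of $\cP$, multiplied on the right by $K^{-1}$. Trees are needed only afterwards, to expand the answer.

The closest earlier work is that of Dotsenko, Shadrin and Vallette \cite[Section 8]{DSV}, who explain transfer by a gauge action, for algebras over a Koszul operad in characteristic zero and along a deformation retract. In that setting they use the same automorphism, a form of the Kuranishi map \cite{Kur}, and the computation \eqref{eq:key} below is theirs. We add two things. First, a codifferential can be restricted to a retract, but here $f$ need not be injective. Transporting the relation $d\mu+\mu\partial_\cP=0$, rather than $\partial_\cP^2=0$, makes injectivity unnecessary. Second, in place of the integration theory of pre-Lie algebras we use one observation on partitions of graphs, which involves no denominators. Among other proofs for algebras, \cite{Ber} and \cite{CL} go through homological perturbation theory, \cite{BCDH} starts from recursive formulae, and \cite{Pet} uses obstruction theory, under a quasi-isomorphism hypothesis and without giving formulae. The transfer theorems of \cite{HLV} and \cite{CV} concern representations of properads, which is a different problem. Our proofs do not depend on any of these results.

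We work over a field $\mathbb{K}$ of arbitrary characteristic. Differentials have degree $+1$, and the Koszul sign rule is in force throughout. A \emph{map} of $\Sigma$-bimodules is linear, homogeneous and equivariant, but need not commute with differentials.

Section 2 contains standard background, with proofs. Graphs and their partitions are treated in 2.1 and 2.2, and cofree coproperads in 2.3 and 2.4. In 3.1 we recall sh properads. The transfer theorem is proved in 3.2, the morphism extending $f$ is obtained in 3.3, and in 3.4 both are expanded as sums over trees.

\section{Graphs, partitions and cofree coproperads}

\subsection{Graphs}

Our graphs are finite and directed. They may have multiple edges, as well as incoming and outgoing legs. Let $\cG$ be the class of connected graphs with at least one vertex, no directed cycles, and numbered input and output legs. A \emph{corolla} is a graph in $\cG$ with one vertex.

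We identify a set of vertices of $G$ with the subgraph $H$ formed by these vertices and all edges between them. The other half-edges at these vertices are the legs of $H$. A \emph{partition} $\lambda$ of $G$ is a partition of its set of vertices, and $G/\lambda$ is obtained by shrinking each block, with all its edges, to a vertex.

\begin{definition}
A partition $\lambda$ of $G\in\cG$ is \emph{admissible} if its blocks are connected and $G/\lambda$ has no directed cycles. A subgraph $H$ is \emph{admissible} if the partition into $H$ and single vertices is. In this case the quotient is written $G/H$.
\end{definition}

\subsection{A lemma on partitions}

If $\lambda$ refines $\kappa$, then $\kappa$ induces a partition $\kappa/\lambda$ of $G/\lambda$, and $\lambda$ induces a partition $\lambda_H$ of each block $H\in\kappa$.

\begin{lemma}\label{lem:part}
Let $\lambda$ and $\kappa$ be partitions of $G\in\cG$, with $\lambda$ refining $\kappa$. The following are equivalent:
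\begin{enumerate}
\item[(i)] $\lambda$ and $\kappa$ are admissible;
\item[(ii)] $\lambda$ and $\kappa/\lambda$ are admissible;
\item[(iii)] $\kappa$ and all the $\lambda_H$, $H\in\kappa$, are admissible.
\end{enumerate}
\end{lemma}
\begin{proof}
Each condition implies that the blocks of $\lambda$ are connected and that $G/\kappa=(G/\lambda)/(\kappa/\lambda)$ has no directed cycles, so assume this. Then $H\in\kappa$ is connected if and only if $H/\lambda_H$ is, whence (i)$\Leftrightarrow$(ii). A directed cycle of $G/\lambda$ must lie in one of the subgraphs $H/\lambda_H$, since otherwise it would give a directed cycle of $G/\kappa$. Hence (i)$\Leftrightarrow$(iii).
\end{proof}

\subsection{Decorated graphs}

A \emph{$\Sigma$-bimodule} $V$ is a family of graded vector spaces $V(m,n)$ with commuting left $\Sigma_m$- and right $\Sigma_n$-actions. As usual, the actions allow us to replace $m$ and $n$ by arbitrary finite sets. Put
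$$
\decor{G}{V}=\bigotimes_{v}V(\mathit{out}(v),\mathit{in}(v)),
$$
where $v$ runs over the vertices of $G$, with outgoing and incoming half-edges $\mathit{out}(v)$ and $\mathit{in}(v)$. The \emph{cofree coproperad} $\Fc V$ is the sum of the spaces $\decor{G}{V}$, $G\in\cG$, with isomorphic decorated graphs identified. Its cocomposition $\Delta$ is the sum over all ways of cutting a graph along an admissible partition with two blocks. The corollas span a copy of $V$, and $\pi:\Fc V\ra V$ denotes the projection onto it.

The component of a map $\phi:\Fc V\ra W$ on a graph $H$ is written $\phi_H$. By equivariance, it makes sense without a numbering of the legs of $H$.

\subsection{Morphisms and coderivations}

We take the usual formulae for morphisms and coderivations of cofree coproperads as definitions. They are invariant under isomorphisms of graphs.

\begin{definition}
The \emph{morphism} $\hat\phi:\Fc V\ra\Fc W$ determined by a degree zero map $\phi:\Fc V\ra W$ is given on $\decor{G}{V}$ by
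\begin{equation}\label{eq:mor}
\hat\phi=\sum_{\lambda\text{ admissible}}\ \bigotimes_{H\in\lambda}\phi_H,
\end{equation}
where the term indexed by $\lambda$ takes values in $\decor{(G/\lambda)}{W}$. The \emph{coderivation} $\partial_a$ of $\Fc V$ determined by a degree $1$ map $a:\Fc V\ra V$ is given on $\decor{G}{V}$ by
\begin{equation}\label{eq:coder}
\partial_a=\sum_{H\text{ admissible}}a_H\otimes\Id,
\end{equation}
where the term indexed by $H$ leaves the decorations outside $H$ unchanged and takes values in $\decor{(G/H)}{V}$. A \emph{codifferential} is a coderivation of square zero.
\end{definition}

Note that $\pi\hat\phi=\phi$, $\pi\partial_a=a$ and $\hat\pi=\Id$. In particular, two morphisms with the same projection are equal.

\begin{lemma}\label{lem:calc}
Let $\partial$ be a coderivation of $\Fc V$, and let $K:\Fc V\ra\Fc V$ be a morphism which is the identity on corollas.
\begin{enumerate}
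\item[(a)] Composites of morphisms are morphisms.
\item[(b)] $K$ is invertible, and $K^{-1}=\sum_{n\geq0}(\Id-K)^n$ is a morphism.
\item[(c)] $K\partial K^{-1}$ is a coderivation.
\item[(d)] If $\pi\partial^2=0$, then $\partial^2=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The composite $\hat\psi\hat\phi$ is a sum over the pairs $(\lambda,\kappa)$ in Lemma \ref{lem:part}(ii). The morphism determined by $\psi\hat\phi$ is the sum of the same terms over the pairs in Lemma \ref{lem:part}(iii). So they are equal.

(b) The partition into single vertices contributes the identity to $K$. Thus $\Id-K$ lowers the number of vertices, and the series is finite on each graph and inverts $K$. Let $u=\pi K^{-1}$. By (a), $\hat uK$ is a morphism with projection $uK=\pi$, so $\hat uK=\Id$ and $K^{-1}=\hat u$.

For the rest we use the familiar fact that coderivations are infinitesimal morphisms. Extend scalars to the exterior algebra on two generators $\varepsilon,\eta$ of degree $-1$; formula \eqref{eq:mor} and the proof of (a) are unchanged. If $\xi$ is $\varepsilon$, $\eta$ or $\varepsilon+\eta$, then $\xi^2=0$. Since $\pi$ vanishes except on corollas, \eqref{eq:mor} gives
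\begin{equation}\label{eq:inf}
\widehat{\pi+\xi a}=\Id+\xi\partial_a.
\end{equation}

(c) Let $b=\pi K\partial K^{-1}$. The morphism $K(\Id+\varepsilon\partial)K^{-1}=\Id+\varepsilon K\partial K^{-1}$ has projection $\pi+\varepsilon b$, so it equals $\Id+\varepsilon\partial_b$.

(d) The morphism $(\Id+\varepsilon\partial)(\Id+\eta\partial)=\Id+(\varepsilon+\eta)\partial-\varepsilon\eta\,\partial^2$ has the same projection as the morphism $\Id+(\varepsilon+\eta)\partial$, so the two are equal.
\end{proof}

The argument for (a), restricted to partitions $\kappa$ with two blocks, gives the usual rule $\Delta\hat\phi=(\hat\phi,\hat\phi)\Delta$. By \eqref{eq:inf} it follows that $\Delta\partial=(\partial,\Id)\Delta+(\Id,\partial)\Delta$.

\section{Sh properads and conjugation}

\subsection{Strong homotopy properads}

For a dg $\Sigma$-bimodule $(\cP,d)$, the shift $\cP[1]$ consists of the elements $s^{-1}p$ of degree $|p|-1$. A map $\phi$ acts on shifted modules by $\phi s^{-1}=(-1)^{|\phi|}s^{-1}\phi$.

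\begin{definition}
An \emph{sh properad} is a dg $\Sigma$-bimodule $\cP$ with a codifferential $\partial_\cP$ on $\Fc(\cP[1])$ which equals $d$ on corollas. A \emph{morphism of sh properads} is a morphism of the cofree coproperads commuting with the codifferentials.
\end{definition}

Write $\pi\partial_\cP=d\pi+\mu$, so that $\mu$ vanishes on corollas. Then $\pi\partial_\cP^2=d(d\pi+\mu)+\mu\partial_\cP$. By Lemma \ref{lem:calc}(d), the condition $\partial_\cP^2=0$ is therefore equivalent to
\begin{equation}\label{eq:sh}
d\mu+\mu\partial_\cP=0.
\end{equation}

\begin{example}
A dg properad $\cP$ is an sh properad by way of its bar construction \cite{Val}. If $\gamma$ denotes composition in $\cP$, one puts $\mu(s^{-1}p_1,s^{-1}p_2)=(-1)^{|p_1|}s^{-1}\gamma(p_1,p_2)$ on two-vertex graphs $v_1\la v_2$, and $\mu=0$ on all other graphs.

We recall why \eqref{eq:sh} holds. On two vertices it is the Leibniz rule, and the only other non-trivial case is that of three vertices. Number these so that edges point to smaller indices, and let $c=(-1)^{|p_2|}s^{-1}\gamma(p_1,p_2,p_3)$, which is well defined by associativity. When admissible, the subgraph $\{v_1,v_2\}$ contributes $c$ and $\{v_2,v_3\}$ contributes $-c$. If a directed path visits all three vertices, these are the two terms. Otherwise the graph is $v_2\ra v_1\la v_3$ or $v_1\la v_3\ra v_2$, and $\{v_1,v_3\}$ takes the place of the disconnected pair. Interchanging the two outer vertices shows that it contributes $-c$ or $c$, respectively. The sum is zero in each case.
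\end{example}

\subsection{Transfer}

From now on $\cP$ is an sh properad and $\cE$ a dg $\Sigma$-bimodule. We are given degree zero maps $f:\cE\ra\cP$ and $g:\cP\ra\cE$ commuting with $d$, and a degree $-1$ map $h:\cP\ra\cP$ such that
\begin{equation}\label{eq:htpy}
fg-\Id=dh+hd.
\end{equation}
The same equation holds on $\cP[1]$. Let $\bar f=\widehat{f\pi}:\Fc(\cE[1])\ra\Fc(\cP[1])$ be the morphism which applies $f$ at every vertex.

\begin{definition}
Let $K$ be the morphism from $\Fc(\cP[1])$ to itself with $\pi K=\pi-h\mu$. It is invertible by Lemma \ref{lem:calc}(b), and we put
$$
\theta=\mu K^{-1},\qquad D=K\partial_\cP K^{-1}.
$$
Let $\partial_\cE$ be the coderivation of $\Fc(\cE[1])$ with
$$
\pi\partial_\cE=d\pi+g\theta\bar f.
$$
\end{definition}

Like $\mu$, the map $\theta$ vanishes on corollas, so $\partial_\cE$ equals $d$ there.

\begin{lemma}\label{lem:conj}
We have $D\bar f=\bar f\partial_\cE$.
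\end{lemma}
\begin{proof}
By \eqref{eq:sh} and \eqref{eq:htpy},
\begin{equation}\label{eq:key}
\pi K\partial_\cP=(\pi-h\mu)\partial_\cP=d\pi+\mu+hd\mu=d(\pi-h\mu)+fg\mu=d\pi K+fg\mu.
\end{equation}
Multiplying on the right by $K^{-1}$ gives $\pi D=d\pi+fg\theta$, and hence $\pi D\bar f=f\pi\partial_\cE$. By Lemma \ref{lem:calc}(c), $D$ is a coderivation, so $D\bar f$ and $\bar f\partial_\cE$ can both be expanded by \eqref{eq:coder}. Their terms indexed by $H$ agree: each applies $\pi D\bar f=f\pi\partial_\cE$ to $H$ and $f$ to the remaining vertices.
\end{proof}

\begin{thm}\label{thm:main}
Let $\cP$ be a dg properad or an sh properad, $\cE$ a dg $\Sigma$-bimodule, and $f$, $g$, $h$ as in \eqref{eq:htpy}. Then $\partial_\cE$ is a codifferential, so that $(\cE,\partial_\cE)$ is an sh properad.
\end{thm}
\begin{proof}
Multiplying \eqref{eq:sh} on the right by $K^{-1}$ gives $d\theta+\theta D=0$. By Lemma \ref{lem:conj},
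$$
\pi\partial_\cE^2=dg\theta\bar f+g\theta\bar f\partial_\cE=g(d\theta+\theta D)\bar f=0,
$$
and Lemma \ref{lem:calc}(d) gives $\partial_\cE^2=0$.
\end{proof}

\subsection{The morphism extending $f$}

The same conjugation relates the new structure to the old one.

\begin{proposition}\label{prop:mor}
Under the hypotheses of Theorem \ref{thm:main}, $F=K^{-1}\bar f$ is a morphism of sh properads from $\cE$ to $\cP$ which equals $f$ on corollas.
\end{proposition}
\begin{proof}
It is a morphism by Lemma \ref{lem:calc}(a) and (b), and $K^{-1}$ is the identity on corollas. By Lemma \ref{lem:conj}, $\partial_\cP F=K^{-1}D\bar f=K^{-1}\bar f\partial_\cE=F\partial_\cE$.
\end{proof}

\subsection{Explicit formulae}

It remains to see that $\partial_\cE$ and $F$ are exactly the maps of \cite{Gra}. We first recall how those are defined.

A \emph{contraction sequence} reduces $G\in\cG$ to a corolla by repeatedly shrinking an admissible subgraph with at least two vertices. It determines a non-planar rooted tree, whose leaves are the vertices of $G$ and which has one vertex for each contraction. Let $\hat T_G$ be the set of trees so obtained. For a corolla it consists of the trivial tree, a single leaf. For a non-trivial $t\in\hat T_G$, the map $\theta_t:\decor{G}{\cP[1]}\ra\cP[1]$ is the composite along $t$ with $\mu$ at each vertex and $h$ on each internal edge. In other words, removing the root vertex of $t$ leaves trees $t_H$, indexed by the blocks of a partition $\lambda$ of $G$, and
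\begin{equation}\label{eq:tree}
\theta_t=\mu_{G/\lambda}\circ\bigotimes_{H\in\lambda}h\theta_{t_H},
\end{equation}
where $h\theta_{t_H}$ is read as $\Id$ if $H$ is a corolla. The tensor factors have degree zero, so their order introduces no sign.

\begin{proposition}\label{prop:trees}
On a graph $G$ with $k\geq2$ vertices, $\theta_G=\sum_{t\in\hat T_G}\theta_t$. Consequently,
$$
(\pi\partial_\cE)_G=\sum_{t\in\hat T_G}g\theta_tf^{\otimes k},\qquad
(\pi F)_G=\sum_{t\in\hat T_G}h\theta_tf^{\otimes k}.
$$
\end{proposition}
\begin{proof}
From $(\pi-h\mu)K^{-1}=\pi$ we get $\pi K^{-1}=\pi+h\theta$. Thus $\pi F=f\pi+h\theta\bar f$, and the last two formulae follow from the first. Since $K^{-1}$ is a morphism, \eqref{eq:mor} turns $\theta=\mu K^{-1}$ into
\begin{equation}\label{eq:rec}
\theta_G=\sum_{\lambda}\mu_{G/\lambda}\circ\bigotimes_{H\in\lambda}(\pi+h\theta)_H,
\end{equation}
where $\lambda$ runs over the admissible partitions with at least two blocks. Here $(\pi+h\theta)_H$ is $\Id$ if $H$ is a corolla, and $h\theta_H$ otherwise.

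By Lemma \ref{lem:part}, (i)$\Leftrightarrow$(ii), a contraction sequence is a chain of admissible partitions of $G$, from the finest to the coarsest, in which each step merges one group of blocks. Let $\lambda$ be its last member but one. By (i)$\Leftrightarrow$(iii), the earlier steps form contraction sequences for the blocks of $\lambda$. Conversely, for any $\lambda$ in \eqref{eq:rec}, contraction sequences for its blocks can be performed one after another and followed by the contraction of $G/\lambda$. So removing the root vertex is a bijection from $\hat T_G$ to $\coprod_\lambda\prod_{H\in\lambda}\hat T_H$. Comparing \eqref{eq:tree} with \eqref{eq:rec} now gives the claim, by induction on $k$.
\end{proof}

\begin{example}
Let $G$ have three vertices, and let $H$ and $H'$ be its admissible subgraphs with two vertices. Modulo corollas, which $\mu$ annihilates, $K^{-1}$ acts on $\decor{G}{\cP[1]}$ as $\Id+h\mu_H\otimes\Id+h\mu_{H'}\otimes\Id$. Hence
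$$
\theta_G=\mu_G+\mu_{G/H}(h\mu_H\otimes\Id)+\mu_{G/H'}(h\mu_{H'}\otimes\Id),
$$
with one term for each of the three trees in $\hat T_G$.
\end{example}

In view of Proposition \ref{prop:trees}, our Theorem \ref{thm:main} and Proposition \ref{prop:mor} give Theorem 2 and Proposition 2 of \cite{Gra}. If $\cP$ is a dg properad, then $\mu$ is supported on two-vertex graphs, only binary trees contribute, and we obtain Theorem 1 and Proposition 1 of that paper.

\begin{thebibliography}{BCDH23}

\bibitem[Ber14]{Ber}
A.~Berglund, \emph{Homological perturbation theory for algebras over operads}, Algebr. Geom. Topol. \textbf{14} (2014), 2511--2548.

\bibitem[BCDH23]{BCDH}
R.~Bonezzi, C.~Chiaffrino, F.~D\'iaz-Jaramillo and O.~Hohm, \emph{Tree-level scattering amplitudes via homotopy transfer}, arXiv:2312.09306.

\bibitem[CV25]{CV}
R.~Campos and B.~Vallette, \emph{Universal constructions in homotopical algebra}, arXiv:2510.06941.

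\bibitem[CL17]{CL}
J.~Chuang and A.~Lazarev, \emph{On the perturbation algebra}, arXiv:1703.05296.

\bibitem[DSV16]{DSV}
V.~Dotsenko, S.~Shadrin and B.~Vallette, \emph{Pre-Lie deformation theory}, Mosc. Math. J. \textbf{16} (2016), 505--543.

\bibitem[Gra06]{Gra}
J.~Gran{\aa}ker, \emph{Strong homotopy properads}, arXiv:math/0611066.

\bibitem[HLV19]{HLV}
E.~Hoffbeck, J.~Leray and B.~Vallette, \emph{Properadic homotopical calculus}, arXiv:1910.05027.

\bibitem[Kad80]{Kad}
T.~Kadeishvili, \emph{On the homology theory of fibre spaces}, Uspekhi Mat. Nauk \textbf{35} (1980), no.~3, 183--188.

\bibitem[KS01]{KS}
M.~Kontsevich and Y.~Soibelman, \emph{Homological mirror symmetry and torus fibrations}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 203--263.

\bibitem[Kur62]{Kur}
M.~Kuranishi, \emph{On the locally complete families of complex analytic structures}, Ann. of Math. (2) \textbf{75} (1962), 536--577.

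\bibitem[Mar06]{Mar}
M.~Markl, \emph{Transferring $A_\infty$ (strongly homotopy associative) structures}, Rend. Circ. Mat. Palermo (2) Suppl. \textbf{79} (2006), 139--151.

\bibitem[Mer99]{Mer}
S.~A. Merkulov, \emph{Strong homotopy algebras of a K\"ahler manifold}, Internat. Math. Res. Notices (1999), no.~3, 153--164.

\bibitem[MV07]{MV}
S.~A. Merkulov and B.~Vallette, \emph{Deformation theory of representations of prop(erad)s}, arXiv:0707.0889.

\bibitem[Pet20]{Pet}
D.~Petersen, \emph{A closer look at Kadeishvili's theorem}, Higher Structures \textbf{4} (2020), no.~2, 211--221.

\bibitem[Val07]{Val}
B.~Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. \textbf{359} (2007), 4865--4943.

\end{thebibliography}

\end{document}
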